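# Collision models with optimal memory for non-Markovian quantum dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much memory a collision model needs to reproduce the spontaneous decay of a qubit into a structured reservoir. We first characterize the dynamics generated by exchange collisions with $N$ memory qubits. A Lorentzian reservoir is reproduced exactly at every step size with $N=1$. For reservoirs with band edges, where the decay has tails $t^{-\alpha_j}$, the least $N$ giving accuracy $\varepsilon$ at all times is asymptotic to $\ln^2(1/\varepsilon)\sum_j(2\pi^2\alpha_j)^{-1}$. We also find the law for finite time intervals. The lower bound holds for arbitrary sums of non-growing exponentials, so complete positivity costs nothing at leading order. The same proof gives the optimal number of coupled Lindblad pseudomodes for a Gaussian bath.

## I. INTRODUCTION

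A collision model replaces a reservoir by a stream of ancillas that meet the system one at a time. Interactions among the ancillas give the reservoir a memory [1,2]. Kretschmer, Luoma and Strunz [1] used one exchange interaction between neighbouring qubit ancillas. They recovered decay into a Lorentzian reservoir, and its pseudomode embedding, in the limit of vanishing time step. Later work related the range of the ancilla interactions to the size of a Markovian embedding [3], and derived collision models for general spectral densities with controlled discretization errors [4].

The necessary amount of memory has mainly been studied for pseudomodes [5]. Every physical correlation function that is a sum of $N$ exponentials is realized by $N$ coupled Lindblad modes [6]. Other baths must be approximated, and polylogarithmically many exponentials suffice [7–9]. The closest result is that of Huang *et al.* [8], who obtain $O(\ln^2(1/\varepsilon))$ exponentials, independently of the simulation time, for mild spectral singularities. This is an upper bound with an unspecified constant, and the approximants need not be physical. The bound for physical pseudomodes in Ref. [10] assumes a feasibility condition, and Ref. [8] lists the physical case as open. An exact optimum is known for a $1/|\omega|$ spectrum fitted on a finite band [11].

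Here we prove upper and lower bounds that agree in the leading constant. The upper bound is attained by a physical collision model, while the lower bound also covers unphysical approximants. Both are uniform in the step size and the simulation time.

The constant is familiar from the approximation of pure powers by exponential sums [12] and rational functions [13,14], where no positivity of the spectrum is imposed. We borrow tapered quadrature nodes from Ref. [14], and the use of a winding error curve to certify optimality from Ref. [15].

Section II defines the models and characterizes their dynamics. Section III treats exact simulation, and Sec. IV states the optimal memory law. Section V derives this law from a general theorem on Markovian embeddings, which is proved in the appendices.

## II. COLLISION MODELS

The system and all ancillas are qubits, and the ancillas start in $|0\rangle$. The evolution after $n$ steps is

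$$K_n=V_n'\,W_n\,U_0\,V_n\,K_{n-1},\qquad K_0=\mathbb I. \tag{1}$$

Here $U_0$ is a phase gate on the system, and

$$W_n=e^{-ig(\sigma_+\otimes\sigma_-^{(n)}+\sigma_-\otimes\sigma_+^{(n)})}$$

is its collision with ancilla $n$. The unitaries $V_n,V_n'$ act on ancillas $n,\dots,n-N$, conserve the excitation number and fix the vacuum. The same gates are used at every step. We call $N\ge1$ the *memory*. The amplitude damping model of Ref. [1] has $N=1$ and $V_n'=\mathbb I$.

At most one excitation is present. The reduced dynamics is therefore amplitude damping,

$$\rho_{11}\mapsto|\xi_n|^2\rho_{11},\qquad \rho_{10}\mapsto\xi_n\rho_{10}, \tag{2}$$

where $\xi_n$ is the survival amplitude of the excitation.

A sequence has *order* at most $m$ if $\xi_n=\langle l|A^n|l'\rangle$ for an $m\times m$ matrix $A$ of spectral radius at most one. A function on $t\ge0$ has order at most $m$ if it equals $\langle l|e^{tA}|l'\rangle$, where the $m\times m$ matrix $A$ has no eigenvalue with positive real part. A sequence or function is *positive definite* if it is the Fourier transform of a finite positive measure.

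**Theorem 1.** *A sequence is generated by a model (1) with memory $N$ if and only if $\xi_0=1$, it is positive definite, and its order is at most $N+1$. In that case $3N$ two-qubit gates per step suffice: $W_n$ and $3N-1$ gates between neighbouring ancillas.*

*Proof.* The amplitudes on the system and on the $N$ ancillas kept for the next step evolve by a fixed contraction $A$. Thus $\xi_n=\langle e_0|A^n|e_0\rangle$ has order at most $N+1$. It is positive definite because $A$ has a unitary dilation.

For the converse we start with a standard construction of stochastic realization theory [16]. Write $\xi_n=\langle e_0|U^n|e_0\rangle$ with $U$ unitary. Let $\mathcal H_\pm$ be the closed span of $\{U^{\pm n}e_0\}_{n\ge0}$. The subspace $\mathcal H_0=\mathcal H_+\cap\mathcal H_-^\perp$ is invariant under $U$. Its complement $\mathcal K=\mathcal H_+\ominus\mathcal H_0$ contains $e_0$, and its dimension is the rank of the Hankel matrix $(\xi_{n+k})$, which is at most $N+1$. The compression $A$ of $U$ to $\mathcal K$ therefore satisfies $\xi_n=\langle e_0|A^n|e_0\rangle$. If necessary, pad $A$ with an identity block to dimension $N+1$.

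The operator $\mathbb I-AA^\dagger$ is a compression of the projector onto $\mathcal H_+\ominus U\mathcal H_+$, so its rank is at most one. Hence $A$ is a corner of a unitary $\mathsf U$ on $\mathcal K\oplus\mathbb Ce_1$.

Complete $e_0,e_1$ by Gram–Schmidt to an orthonormal basis with $\mathsf Ue_k\in\mathrm{span}(e_0,\dots,e_{k+2})$. Identify $e_0$ with an excitation of the system, and $e_k$, $k\geq1$, with an excitation of ancilla $n-k+1$. For $k=0,\dots,N-1$, reduce column $k$ to $e_k$ by a unitary on rows $(k+1,k+2)$ followed by one on rows $(k,k+1)$. A single $2\times2$ block remains. This gives $\mathsf U=G_{12}G_{01}V$, where $V$ consists of $2N-1$ ancilla gates.

Up to ancilla phases, which are absorbed into the adjacent gates, $G_{01}$ has the form $W_nU_0$. Finally, $N$ swaps move the amplitude on $e_1$ to the departing ancilla $n-N$ and advance the memory by one site. The first swap merges with $G_{12}$. These $N$ gates form $V_n'$. ∎

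The same compression applies to a unitary group. It shows that every positive definite function of order $m$ can be written as

$$\langle l|e^{-i(H-i\Gamma)t}|l\rangle,\qquad H=H^\dagger,\quad\Gamma\ge0, \tag{3}$$

with $m\times m$ matrices, in agreement with Ref. [6]. This is the correlation function of $m$ coupled Lindblad pseudomodes [10].

## III. EXACT COLLISION MODEL FOR AMPLITUDE DAMPING

Consider a qubit of frequency $\omega_0$, coupled in the rotating wave approximation to a vacuum reservoir with spectral density $J$. The bath correlation function is $\chi(t)=\int J(\omega)e^{-i\omega t}d\omega$. The exact dynamics has the form (2) with amplitude $\eta(t)=\int e^{-i\omega t}d\mu(\omega)$, where the probability measure $\mu$ is determined by

$$\int\frac{d\mu(\omega)}{z-\omega}=\frac1{D(z)},\qquad D(z)=z-\omega_0-\int\frac{J(\omega)\,d\omega}{z-\omega}. \tag{4}$$

If $\chi$ has order $N$, then $1/D$ is rational and $\eta$ has order at most $N+1$. By Theorem 1, memory $N$ gives $\xi_n=\eta(n\,\delta t)$ for all $n$, at any step size $\delta t$.

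For the resonant Lorentzian of Ref. [1] the gates are explicit. In units of its width,

$$\eta(t)=e^{-t/2}\left[\cosh\frac{bt}2+\frac1b\sinh\frac{bt}2\right],\qquad b=\sqrt{1-2\tilde\lambda},$$

where $\tilde\lambda>0$ is the coupling. Real rotations $V,V'$, parametrized by angles $G,G'$, give

$$A=\begin{pmatrix}\cos g&-i\sin g\sin G\\-i\sin g\sin G'&\ \cos g\sin G\sin G'+\cos G\cos G'\end{pmatrix}.$$

Put $\tau_1=2e^{-\delta t/2}\cosh(b\,\delta t/2)$ and $\tau_2=e^{-\delta t}$, and choose

$$\cos g=\eta(\delta t),\qquad \cos(G\mp G')=\frac{\tau_1-\cos g\pm\tau_2}{1\pm\cos g}. \tag{5}$$

Real solutions exist because $|\tau_1|\le1+\tau_2$ and $|2\cos g-\tau_1|\le1-\tau_2$. Then $\operatorname{tr}A=\tau_1$ and $\det A=\tau_2$. The sequences $\xi_n$ and $\eta(n\,\delta t)$ obey the same second order recursion with the same initial values. One additional ancilla gate thus removes the discretization error of Ref. [1].

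## IV. OPTIMAL MEMORY FOR RESERVOIRS WITH BAND EDGES

### A. Reservoirs

We call a reservoir *regular* if it has the following properties.

1. $J$ is supported on finitely many disjoint closed bands, bounded below, and is positive and analytic in their interiors.
2. On the band side of each edge $\omega_j$, $J(\omega)=|\omega-\omega_j|^{s_j}h_j(\omega)$. Here $s_j>-1$, and $h_j$ is analytic and positive at $\omega_j$.
3. If the top band is unbounded, $J$ continues analytically, with exponential decay, to large $|z|$ in a sector around the positive axis.
4. $D(\omega_j)\ne0$ whenever $s_j>0$.

The last condition excludes at most one value of $\omega_0$ per edge. Strong coupling and bound states are allowed. Appendix A shows that edge $j$ contributes a tail $t^{-\alpha_j}$ to $\eta$, up to logarithms, with

$$\alpha_j=1+|s_j|. \tag{6}$$

We fix the unit of time so that all $|\omega_j|\le1$.

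### B. The memory law

Let $N(\varepsilon,T,\delta t)$ be the least memory of a model (1) with $|\xi_n-\eta(n\,\delta t)|\le\varepsilon$ whenever $n\,\delta t\le T$. The diamond distance between the corresponding channels lies between $|\xi_n-\eta|$ and $6|\xi_n-\eta|$, so it leads to the same result. Throughout, $L=\ln(1/\varepsilon)$ and $(x)_+=\max(x,0)$.

**Theorem 2.** *For a regular reservoir, as $\varepsilon\to0$,*

$$N(\varepsilon,T,\delta t)=\frac1{\pi^2}\sum_j\int_0^{\ln T}(L-\alpha_jx)_+\,dx+O(L\ln L), \tag{7}$$

*uniformly in $1\le T\le\infty$ and $0<\delta t\le1$. In particular,*

$$N(\varepsilon,\infty,\delta t)=\frac{L^2}{2\pi^2}\sum_j\frac1{\alpha_j}+O(L\ln L). \tag{8}$$

Each edge costs $(L\ln T-\frac12\alpha_j\ln^2T)/\pi^2$ qubits until $T=\varepsilon^{-1/\alpha_j}$, after which its cost saturates. The leading term does not depend on the coupling strength or the band shape.

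An Ohmic reservoir $J\propto\omega e^{-\omega/\omega_c}$ has one edge with $\alpha=2$, so $N\sim L^2/(4\pi^2)$ for $T=\infty$. A semicircular band has two edges with $\alpha=3/2$, so $N\sim2L^2/(3\pi^2)$.

### C. Arbitrary interactions

The lower bound depends only on the order of the sequence (Theorem 3 below), so it extends beyond exchange collisions. Take the general nearest-neighbour model of Ref. [1], with $d$-level ancillas and arbitrary $U_0,W,V$. The system and the last ancilla evolve by a fixed channel on $2d\times2d$ matrices. The coherence $\langle1|\Phi_n(|1\rangle\langle0|)|0\rangle$ of the reduced map $\Phi_n$ then has order at most $4d^2+1$. Accuracy $\varepsilon$ at all times therefore requires $d\ge cL$ for some $c>0$, however small the time step.

Conversely, $d=N+2$ suffices. Use a vacuum level, $N$ memory levels and one level for $e_1$. Let $W$ implement $\mathsf U$, and let $V$ pass the memory levels to the next ancilla. The optimal ancilla in this class thus consists of $\Theta(\ln\ln(1/\varepsilon))$ qubits.

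## V. OPTIMAL MARKOVIAN EMBEDDINGS

We call a function $f$ *admissible* if, for $t\ge0$,

$$f(t)=\sum_kp_ke^{-iE_kt}+\sum_je^{-i\omega_jt}\int_0^r\sigma_j(y)e^{-yt}dy+\int e^{-wt}d\nu(w), \tag{9}$$

with the following properties.

- Both sums are finite and the second is nonempty. The $E_k$ are distinct and real, as are the $\omega_j$.
- The complex measure $\nu$ is supported in $\operatorname{Re}w\ge c(1+|w|)$, and $\int e^{c|w|}d|\nu|<\infty$, for some $c>0$.
- Each $\sigma_j$ is analytic in a sector $0<|y|<2r<1$, $|\arg y|<\beta_0$, with $\beta_0>\pi/2$. There it obeys, for some $\alpha_j>0$ and $p\ge0$,

$$c\,\big|\ln|y|\big|^{-p}\le|\sigma_j(y)|\,|y|^{1-\alpha_j}\le C\,\big|\ln|y|\big|^{p}. \tag{10}$$

For a regular reservoir, $\eta$ is admissible with the exponents (6), and $\chi$ is admissible with $\alpha_j=1+s_j$ (Appendix A).

We use two error measures, $\|f\|_0=\sup_{[0,T]}|f|$ and $\|f\|_1=\int_0^T|f|\,dt$. For $\ell\in\{0,1\}$ put

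$$\gamma_j=\alpha_j-\ell,\qquad \mathcal N_\ell=\frac1{\pi^2}\sum_j\int_0^{\ln T}(L-\gamma_jx)_+\,dx. \tag{11}$$

**Theorem 3.** *Let $f$ be admissible and positive definite. Let $1\le T\le\infty$ if all $\gamma_j>0$. Otherwise let $1\le T\le\varepsilon^{-k_0}$, with any fixed $k_0\geq1$.*

*(a) There is a positive definite $\tilde f$ of order at most $\mathcal N_\ell+O(L\ln L)$ with $\|f-\tilde f\|_\ell\le\varepsilon$.*

*(b) Every $\tilde f$ with $\|f-\tilde f\|_\ell\le\varepsilon$, positive definite or not, has order at least $\mathcal N_\ell-O(L\ln L)$. For $\ell=0$ the same bound holds for every sequence with $|\xi_n-f(n\,\delta t)|\le\varepsilon$ for $n\,\delta t\le T$, where $\delta t\le1$.*

*The implied constants depend only on $f$ and $k_0$.*

Parts (a) and (b) are proved in Appendices C and D.

*Proof of Theorem 2.* Apply (a) to $\eta$ with $\ell=0$ and accuracy $\varepsilon/2$. Dividing by $\tilde f(0)$ adds an error of at most $\varepsilon/2$. Sampling preserves positive definiteness and does not raise the order, so Theorem 1 supplies the model. Conversely, a model with memory $N$ has order at most $N+1$, and (b) applies. ∎

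Now take $f=\chi$ and $\ell=1$. This is the error measure of Ref. [8], where it controls the dynamics of general systems coupled to the bath. By Eq. (3), the least number of coupled Lindblad pseudomodes is

$$\frac1{\pi^2}\sum_j\int_0^{\ln T}(L-s_jx)_+\,dx+O(L\ln L). \tag{12}$$

For $J\propto\omega^se^{-\omega/\omega_c}$ with $s>0$ and $T=\infty$, this is $L^2/(2\pi^2s)+O(L\ln L)$. No feasibility condition is needed, and unphysical sums of non-growing exponentials save at most $O(L\ln L)$ terms. This answers the question of Ref. [8] for admissible baths, in the range of $T$ stated in Theorem 3.

## VI. CONCLUSIONS

Exchange collision models with finite memory generate exactly the normalized positive definite amplitudes of finite order. For reservoirs with band edges, the optimal memory is fixed at leading order by the edge exponents. A law of the same form governs Lindblad pseudomodes.

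The memory laws are asymptotic, and we have not estimated the constant in the remainder. Our analyticity assumptions are stronger than those used for the upper bounds of Ref. [8]. For unrestricted interactions, the optimal ancilla dimension lies between $cL$ and $CL^2$, and its exact growth remains open.

## APPENDIX A: REGULAR RESERVOIRS ARE ADMISSIBLE

Inside a band, the boundary values $D_\pm(\omega)=D(\omega\pm i0)$ are analytic and have imaginary parts $\pm\pi J\ne0$. Hence $\mu$ has the analytic density $\rho=J/(D_+D_-)$ there. On each interval outside the bands $D$ is real and strictly increasing, which gives at most one point mass.

Near a lower edge put $x=z-\omega_j$, with $0<\arg x<2\pi$. The endpoint expansion of a Cauchy integral [17] reads

$$D=\text{(analytic at }x=0)+x^{s_j}h_j\times\begin{cases}2\pi i/(1-e^{2\pi is_j}),&s_j\notin\mathbb Z,\\-\ln x,&s_j\in\mathbb Z.\end{cases}$$

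The second term carries the jump $2\pi iJ$. Upper edges follow by reflection.

Thus $D_\pm$ and $\rho$ continue analytically to any sector of bounded opening and small radius about the edge. For $s_j>0$, $s_j=0$ and $s_j<0$ respectively,

$$|D_\pm|\asymp1,\quad \big|\ln|x|\big|,\quad |x|^{s_j},\qquad\text{so}\qquad|\rho|\asymp|x|^{s_j},\quad \big|\ln|x|\big|^{-2},\quad |x|^{-s_j}.$$

The first case uses condition 4. Since $x/D\to0$, there is no point mass at the edge.

For an unbounded band, tilt the far part of the integration path in Eq. (4) upwards. This shows that $D_-$ and $D_+=D_-+2\pi iJ$ both equal $z+O(1)$ for large $z$ in a sector below the axis. There $\rho$ is analytic and decays exponentially.

Now deform each band integral $\int\rho\,e^{-i\omega t}d\omega$. Go vertically down from the lower edge to a small depth $r$, then horizontally, then up to the upper edge or out along a descending ray. The vertical pieces give $\sigma_j(y)=\mp i\rho(\omega_j-iy)$, which satisfies (10) with the exponents (6). The remaining pieces define $\nu$, with $w=iz$. The same deformation with $J$ in place of $\rho$ treats $\chi$. ∎

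## APPENDIX B: COMPRESSION AND QUADRATURE

From now on $\varepsilon$ is small, and $c,C$ are positive constants that may change from line to line. By moving parts of the integrals in (9) into $\nu$, we may assume $r\le1/e$ and $2r<|\omega_j-\omega_{j'}|$ for $j\ne j'$. We write $\|\nu\|$ for the total variation of a measure.

### 1. Compression

We use the multipole identity [18]

$$\frac1{z-w}=\sum_{k=0}^{M-1}\frac{(w-w_0)^k}{(z-w_0)^{k+1}}+\Big(\frac{w-w_0}{z-w_0}\Big)^M\frac1{z-w}. \tag{B1}$$

To *compress* a measure $\nu'$ supported in a disc about $w_0$ means to drop the last term in $\int d\nu'(w)/(z-w)$. The result is rational of degree at most $M$. Outside the disc of twice the radius, the error is at most $2^{-M}\int d|\nu'|/|z-w|$.

We take $M=\lceil BL\rceil$, where $B$ is a sufficiently large constant.

### 2. Quadrature

Fix $j$ and drop the index. For $L/2\le\Lambda\le L$ define

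$$y=re^{-x},\qquad\Delta(x)=\Lambda-\gamma x,\qquad\varphi(x)=\frac{\Lambda x-\gamma x^2/2}{\pi^2}.$$

Let $0<X=O(L)$ be such that $\varphi(X)$ is an integer and $\Delta\ge\Delta_0$ on $[0,X]$, where $\Delta_0$ is a large constant. Since $\varphi'\ge1$, integrality can be arranged by lowering a given $X$ by at most one. Put $a=re^{-X}$. Fix $\beta_1\in(\pi/2,\min(\beta_0,\pi))$ and let $1\le\beta\le\beta_1$.

On the rectangle $x=x'+ix''$, $0\le x'\le X$, $|x''|\le\beta$, define

$$q=e^{\pm2\pi i\varphi(x)}\quad\text{for }\pm x''\ge0,\qquad\kappa=\frac q{1+q}.$$

Then

$$|q|=e^{-2|x''|\Delta(x')/\pi},\qquad\arg q=\pm\big[2\pi\varphi(x')+\gamma x''^2/\pi\big]. \tag{B2}$$

For $|x''|\ge1$ we have $|q|\le1/2$. On the vertical sides $\varphi(x')$ is an integer. There either $|\gamma|x''^2\le\pi^2/2$ and $\operatorname{Re}q\ge0$, or $|x''|$ is bounded below and $|q|\le1/2$.

Hence $|\kappa|\asymp|q|$ on the boundary and wherever $|x''|\ge1$. At these points (10) gives

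$$cL^{-p}\le\frac{|\sigma(y)\,y\,\kappa(x)|}{|y|^\ell\,e^{-\Lambda}\,e^{-(2|x''|/\pi-1)\Delta(x')}}\le CL^p. \tag{B3}$$

**Lemma.** *There are complex measures such that, for every $k$ analytic near the closed sector $|y|\le r$, $|\arg y|\le\beta$,*

$$\int_0^r\sigma k\,dy=\int k\,d(Q+\nu^{\rm in}+\nu^{\rm out}+\nu^{\rm side}). \tag{B4}$$

*The measure $Q$ consists of $\varphi(X)$ point masses in $(a,r)$. The other three are supported in the sector, on $|y|\le a$, on $|y|=r$ and on $|\arg y|=\beta$, respectively. They obey $\|\nu^{\rm in}\|+\|\nu^{\rm out}\|\le C$ and*

$$\int|y|^{-\ell}d|\nu^{\rm side}|\le CL^{p+1}e^{-\Lambda}\max_{[0,X]}e^{-(2\beta/\pi-1)\Delta}, \tag{B5}$$

$$\int|y|^{-\ell}d|\nu^{\rm in}|\le CL^pa^\gamma\qquad\text{if }\gamma>0. \tag{B6}$$

*If instead $k$ has one simple pole $y_*=re^{-x_*}$, with $x_*$ nonreal and inside the rectangle, the right side of (B4) gains the term*

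$$\mp2\pi i\,\sigma(y_*)\,\kappa(x_*)\operatorname{Res}_{y_*}k\qquad(\pm\operatorname{Im}x_*>0). \tag{B7}$$

*Proof.* Put $I(x)=\sigma(y)\,y\,k(y)$. Let $C_\pm$ run from $0$ to $X$ along the upper and lower boundary of the rectangle. The function $(1+e^{-2\pi i\varphi})^{-1}$ equals $\kappa$ above the real axis and $1-\kappa$ below it. Its poles in the rectangle are the $\varphi(X)$ real points $x_n$ with $\varphi(x_n)\in\mathbb Z+\frac12$, and its residues there are $1/(2\pi i\varphi'(x_n))$. The residue theorem gives

$$\int_0^XI\,dx=\sum_n\frac{I(x_n)}{\varphi'(x_n)}+\int_{C_+}I\kappa\,dx+\int_{C_-}I\kappa\,dx,$$

with the additional term (B7) if $k$ has a pole.

The sum defines $Q$. The horizontal sides define $\nu^{\rm side}$, and the side $x'=0$ defines $\nu^{\rm out}$. The side $x'=X$, together with $\sigma\,dy$ on $(0,a)$, defines $\nu^{\rm in}$. The bounds follow from (B3), (10) and $|\kappa|\le2$. ∎

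## APPENDIX C: PROOF OF THEOREM 3(a)

The last two terms of (9) vanish as $t\to\infty$, so the $p_k$ are the point masses of the spectral measure of $f$. We keep them exactly, at cost $O(1)$. The rest is still positive definite, so we may assume they are absent.

Write (9) as $f(t)=\int e^{-wt}d\mathsf m(w)$. By Stieltjes inversion, the spectral measure has the density

$$\rho(\omega)=\frac1\pi\operatorname{Re}\int\frac{d\mathsf m(w)}{w-i\omega}\ge0\qquad(\omega\ne\omega_j). \tag{C1}$$

It suffices to reach an error $\varepsilon L^{O(1)}$ and to treat $T\ge L$, because either adjustment changes $\mathcal N_\ell$ by $O(L\ln L)$. In steps 1–3 we assume $T\le\varepsilon^{-k_0}$. Put $d_j=|\omega-\omega_j|$.

### 1. Rational approximation

Apply the lemma at each edge, with $w=i\omega_j+y$, $\Lambda=L$ and $\beta=\pi/2-1/L$. Up to the integrality adjustment, choose $X_j$ as follows.

- If $\gamma_j>0$ and $(L-\Delta_0)/\gamma_j<\ln T$, call the edge *saturated* and take $X_j=(L-\Delta_0)/\gamma_j$. Then $a_j^{\gamma_j}\le C\varepsilon$.
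- Otherwise take $X_j=\ln T$. Then $a_j\le1/T$.

The measures $Q_j$ have $\mathcal N_\ell+O(L)$ nodes in total. On each sector,

$$|w-i\omega|\ge c\max(|y|,d_j)/L,\qquad\operatorname{Re}w\ge c|y|/L. \tag{C2}$$

We discard every $\nu_j^{\rm side}$, the $\nu_j^{\rm in}$ of saturated edges, and the part of $\nu$ with $|w|>BL$. Let $E(t)$ be the integral of $e^{-wt}$ against the discarded measures, and let $e_1(\omega)$ be their contribution to (C1). By (B5), (B6), (C2) and the assumptions on $\nu$,

$$|e_1|\le\varepsilon L^{O(1)}\sum_jd_j^{\ell-1},\qquad\text{and for }\ell=1,\quad\int_0^\infty|E|\,dt\le\varepsilon L^{O(1)}. \tag{C3}$$

The supports of the $\nu_j^{\rm out}$ and of the rest of $\nu$ are covered by $O(\ln L)$ discs whose doubles lie in $\operatorname{Re}w>0$. Indeed, $O(1)$ discs suffice for each dyadic range of $\operatorname{Re}w$ between $c/L$ and $BL$. Split these measures among the discs and compress them. Compress each remaining $\nu_j^{\rm in}$ in the disc of radius $1/T$ about $i\omega_j$.

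We obtain $\rho=\rho_0+e_1+e_2$, where (B1) and (C2) give

$$|e_2|\le2^{-M}L^{O(1)}\sum_jd_j^{-1}\max\{1,(Td_j/2)^{-M}\}. \tag{C4}$$

The real rational function $\rho_0$ has at most $\mathcal N_\ell+O(L\ln L)$ poles in the lower half-plane, counted with multiplicity. Its only possible real poles are the $\omega_j$, of order at most $M$.

### 2. Restoring positivity

Put $\Omega=\varepsilon^{-B}$ and define

$$\Pi=\prod_j\frac{(Td_j/2)^{2M}}{1+(Td_j/2)^{2M}},\qquad\Psi=\frac1{1+\omega^2/\Omega^2},$$

$$H_0=\frac1\Omega+\sum_j\sum_\Gamma\frac\Gamma{d_j^2+\Gamma^2},\qquad H_1=1.$$

Here $\Gamma$ runs over the $O(L)$ values $2^n/T\le\Omega$, $n\ge0$. All these functions are rational in $\omega$, and

$$\frac c{d_j+1/T}\le H_0\le CT,\qquad\int H_0\Psi\,d\omega=O(L).$$

For every $j$ we have $\Pi\le\min\{1,(Td_j/2)^{2M}\}$. Equations (C3) and (C4) therefore imply

$$|e_2|\Pi\le2^{-M}L^{O(1)}H_0,\qquad(|e_1|+|e_2|)\Pi\le\delta H_\ell, \tag{C5}$$

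for some $\delta=\varepsilon L^{O(1)}$. Define

$$\tilde\rho=(\rho_0\Pi+\delta H_\ell)\Psi.$$

Since $\rho\ge0$, (C5) gives $0\le\tilde\rho\le(\rho+2\delta H_\ell)\Psi$. Thus $\tilde\rho$ is a nonnegative integrable rational function. The functions $\Pi,H_\ell,\Psi$ add only $O(L)$ poles. By residues, the Fourier transform of $\tilde\rho$ has order at most $\mathcal N_\ell+O(L\ln L)$.

### 3. The error

We have

$$\rho-\tilde\rho=\rho(1-\Psi)+\rho(1-\Pi)\Psi+\big[(e_1+e_2)\Pi-\delta H_\ell\big]\Psi.$$

The first term has mass

$$\int_0^\infty e^{-\tau}\big[f(0)-\operatorname{Re}f(\tau/\Omega)\big]d\tau\le C/\Omega,$$

because $f$ is Lipschitz.

The second term is nonnegative, and has mass $O(4^{-M})$ outside the disjoint intervals $d_j\le4/T$. On each interval take its $M$-point Gauss rule, which has positive weights and is exact to degree $2M-1$. Add these point masses to $\tilde\rho\,d\omega$, and let $\tilde f$ be the Fourier transform of the result. It is positive definite, and the order has grown by $O(L)$. By Taylor's theorem, the Gauss rules have error at most $C\,4^{2M}/(2M)!$ on $e^{-i\omega t}$ for $t\le T$.

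For large $B$, these contributions to $f-\tilde f$ are at most $\varepsilon/T$ pointwise on $[0,T]$. They are therefore at most $\varepsilon$ in either norm.

It remains to bound the third term. For $\ell=0$ its total variation is $O(\delta L)$ by (C5). For $\ell=1$ we treat its three parts separately.

- The part $e_2\Pi\Psi$ has total variation at most $2^{-M}L^{O(1)}\le\varepsilon/T$.
- The Fourier transform of $\delta\Psi$ has absolute integral $O(\delta)$.
- The Fourier transform of $e_1\Pi\Psi$ is the Hermitian extension of $E$, convolved with a measure of total variation $L^{O(1)}$. Indeed, each factor of $\Pi$ has the form $1-\theta$, and Carlson's inequality gives $\int|\hat\theta|\le C(\int|\theta|^2\int|\theta'|^2)^{1/4}\le CM^{1/2}$. So (C3) applies.

Hence $\|f-\tilde f\|_\ell\le\varepsilon L^{O(1)}$.

### 4. Longer times

Suppose all $\gamma_j>0$. Put $\vartheta=\frac12\min(1,\min_j\gamma_j)$ and $T_1=\varepsilon^{-2/\vartheta}$. Steps 1–3 cover $T\le T_1$, and $\mathcal N_\ell$ is constant for $T\ge T_1$.

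Take the approximant for $T_1$ and multiply it by $e^{-|t|/\sqrt{T_1}}$. This preserves positive definiteness and the order. Damping $f$ in the same way changes it on $[0,\infty)$ by at most $T_1^{-\vartheta/2}\|t^\vartheta f\|_\ell=O(\varepsilon)$, where the norm is finite by (9) and (10). On $[0,T_1]$ the damping does not increase the error. Beyond $T_1$ both damped functions are $O(\varepsilon)$ in either norm, since $|\tilde f|\le\tilde f(0)\le\varepsilon^{-O(1)}$. ∎

## APPENDIX D: PROOF OF THEOREM 3(b)

We construct a slightly less accurate rational approximant whose error winds rapidly around zero. Its difference from any more accurate approximant must wind equally often, and this forces a large degree.

### 1. Reduction to unit steps

Subsampling a sequence gives a step $h\in[1/2,1]$ without raising the order. For a function with $\ell=1$, averaging over $t_0\in[0,1]$ gives an offset for which the absolute errors at the times $t_0+n$, $n\le T-1$, sum to at most $\varepsilon$. The functions $f(ht)$ and $f(t+t_0)$ are admissible with uniform constants, and we will not use positivity.

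It therefore suffices to consider a sequence $\xi$ of order $m$ whose errors $|\xi_n-f(n)|$, $n\le T$, have maximum ($\ell=0$) or sum ($\ell=1$) at most $\varepsilon$.

Fix $C_1\ge4$ with $C_1(2\beta_1/\pi-1)\ge2p+2$. We may assume $T\ge L^{2C_1}$ and $m\le\mathcal N_\ell=O(L^2)$, since otherwise there is nothing to prove.

For finite $T$ we need a Turán-type bound:

$$|\xi_n|\le Cm\,(6mn/T)^m\qquad(n>T). \tag{D1}$$

To see this, take the subsequence with step $\lfloor T/m\rfloor$ that contains $\xi_n$, say as its term number $k\le2mn/T$. Its first $m$ terms have indices below $T$ and are bounded by $C$. Its generating function is a polynomial of degree less than $m$, with coefficients at most $2^mC$, divided by $\prod_{i=1}^m(1-\lambda_iz)$ with $|\lambda_i|\le1$. The $k$th Taylor coefficient of the reciprocal product is at most $(k+1)^m$ in modulus. This proves (D1).

### 2. The contour

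For $|v|>1$ put

$$F(v)=\sum_{n\ge0}f(n)v^{-n-1},\qquad Y(v)=\sum_{n\ge0}\xi_nv^{-n-1}.$$

The function $Y$ is rational of degree at most $m$. The function $F$ is obtained from (9) by replacing each $e^{-wt}$ with $1/(v-e^{-w})$.

Use the lemma with $\beta=\beta_1$ and $\Lambda=L-(p+2)\ln L$. Take $X_j=\ln T-C_1\ln L$, replaced by $(\Lambda-C_1\ln L)/\gamma_j$ if $\gamma_j>0$ and this is smaller. After the integrality adjustment, $\Delta\ge C_1\ln L$ on $[0,X_j]$, and

$$n_0:=\sum_j\varphi_j(X_j)=\mathcal N_\ell+O(L\ln L).$$

The map $u=i(v-1)/(v+1)$ sends $|v|>1$ to the upper half-plane, and $v_j=e^{-i\omega_j}$ to distinct real points $u_j$. Let $\mathcal C$ be the polygonal line

$$\operatorname{Im}u=\tan(1/L)\,\min_j|\operatorname{Re}u-u_j|.$$

For each $j$ it contains two *test segments*, defined by $La_j\le|u-u_j|\le1/L$.

On these segments write $v=v_je^\zeta$. Then $\zeta=-ic_j(u-u_j)[1+O(1/L)]$ with $c_j>0$, and $\operatorname{Re}\zeta\asymp\operatorname{Im}u$. Consequently

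$$|\arg(-\zeta)|=\frac\pi2+O(1/L),\qquad\operatorname{Re}\zeta\ge c|\zeta|/L\ge ca_j. \tag{D2}$$

Also $a_j\ge e^{-O(L)}$ and $a_jT\ge cL^4$.

By (D1), $|\xi_n|\le e^{n\operatorname{Re}\zeta/2}$ for $n>T$. The terms with $n>T$ thus contribute $O(e^{-cL^4})$ to $F-Y$. Adding the terms with $n\le T$ gives, on the test segments,

$$|F-Y|\le CL\varepsilon|\zeta|^{\ell-1}=CL^{-p-1}e^{-\Lambda}|\zeta|^{\ell-1}. \tag{D3}$$

### 3. A winding error

Apply the lemma to each edge term of $F$, with $k(y)=1/(v-v_je^{-y})$. On a test segment of edge $j$, only that edge's $k$ has a pole in the sector. It lies at $y_*=-\zeta$ and has residue $1/v$. It contributes

$$P=\mp2\pi i\,\sigma_j(-\zeta)\,\kappa(x_*)/v.$$

By (B3), (D2) and $\Delta=O(L)$,

$$|P|\ge cL^{-p}e^{-\Lambda}|\zeta|^{\ell-1}. \tag{D4}$$

On the support of $\nu_j^{\rm side}$ we have $|v-v_je^{-y}|\ge c\max(|y|,|\zeta|)$, because $\beta_1>\pi/2$ is fixed. For the other edges the corresponding denominator is bounded below by a constant. By (B5) and the choice of $C_1$, all side terms together obey the bound in (D3).

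Transport the remaining measures to the variable $e^{-w}$. Compress each $\nu_j^{\rm in}$ in the disc of radius $2a_j$ about $v_j$. The images of $\nu$ and of the $\nu_j^{\rm out}$ lie in a bounded set at a fixed distance from every $v_j$. They can be compressed in $O(1)$ discs whose doubles avoid the test segments. The total compression error is $O(2^{-M}/|\zeta|)\le\varepsilon$.

Let $R$ be the sum of the terms coming from the $p_k$, the $Q_j$ and the compressed measures. It is rational of degree at most $n_0+O(L)$. Comparing (D3) with (D4), we find on every test segment

$$Y-R=P\,[1+O(1/L)]. \tag{D5}$$

Along such a segment, $\operatorname{Re}x_*$ runs from $\ln L+O(1)$ to $X_j-\ln L+O(1)$. By (B2) and $|q|\le1/2$, the argument of $\kappa$ changes in absolute value by $2\pi\varphi_j(X_j)+O(L\ln L)$.

By (10), the function $\ln[\sigma_j(y)y^{1-\alpha_j}]$ is analytic in $x$ within a fixed distance of the rectangle, and its real part there is $O(\ln L)$. The gradient estimate for harmonic functions bounds its derivative on the rectangle by $O(\ln L)$. Hence $\arg\sigma_j$ changes by only $O(L\ln L)$.

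There are two test segments per edge. By (D5), the total variation of $\arg(Y-R)$ over all of them is at least

$$4\pi n_0-O(L\ln L). \tag{D6}$$

### 4. Counting zeros and poles

We use a classical inequality of Radon: the variation of $\arg(u-u_*)$ along an infinite polygonal line is at most $\pi$ plus the sum of its turning angles. To see this for $u_*$ off the line, consider the unsigned angle in $[0,\pi]$ between the direction of travel and $u-u_*$. On straight pieces it decreases at the rate $|d\arg(u-u_*)|$. At a corner it increases by at most the turning angle.

For $\mathcal C$ the bound is $\pi+O(1/L)$. By continuity, it bounds the variation over the test segments for every $u_*$ not on them.

As a function of $u$, $Y-R$ has at most $m+n_0+O(L)$ zeros and at most that many poles. By (D5), none lies on a test segment. Together with (D6) this gives

$$4\pi n_0-O(L\ln L)\le2\,[m+n_0+O(L)]\,[\pi+O(1/L)].$$

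Since $m$ and $n_0$ are $O(L^2)$, we conclude that $m\ge n_0-O(L\ln L)=\mathcal N_\ell-O(L\ln L)$. ∎
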